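\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Separately convex and rank one convex hulls]{The separately convex and rank one convex hulls of a finite set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Angulo and Garc\'ia-Guti\'errez proved that the $\R^2\oplus\R$-separately convex hull of a finite set is a finite complex. We find the exact range of this theorem. For separate convexity in $\R^{d_1}\oplus\dots\oplus\R^{d_r}$, with $d_1\geq\dots\geq d_r$, it holds if and only if $d_1+d_2\leq3$. In every other case some finite set has a hull that is not semialgebraic. In $\R^2\oplus\R$ we reduce the bound for the size of a scaffolding from exponential to linear.

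We also give six integer $2\times2$ matrices whose rank one convex hull is not semialgebraic. This disproves a conjecture of Sturmfels, recorded by Meroni and Rai\c{t}\u{a}, in every space $\R^{m\times n}$ with $m,n\geq2$. For $n\geq3$, quasiconvex hulls of finite sets need not be semialgebraic either.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks when the $D$-convex hull of a finite set has a finite description. Let $D$ be a closed cone of lines that spans a euclidean space $V$. A function $f:V\to\R$ is \emph{$D$-convex} if it is convex along every line with direction in $D$. The \emph{$D$-convex hull} of a compact set $K$ is
\[
K^D=\{x\in V:\ f(x)\leq\max_K f\ \text{ for all $D$-convex }f\}.
\]
For the cone of matrices of rank at most one, this is the rank one convex hull $K^{rc}$. If $V=\R^{d_1}\oplus\dots\oplus\R^{d_r}$ and $D$ is the union of the summands, we speak of \emph{$d_1+\dots+d_r$ convexity}. We refer to \cite{Kir,KMS,Mul} for the role of these hulls in the calculus of variations and in convex integration.

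Several cones are known to give finite descriptions. Matou\v{s}ek and Plech\'a\v{c} \cite{MP} showed that the $1+\dots+1$ convex hull of a finite set is a finite union of boxes. Fran\v{e}k and Matou\v{s}ek \cite{FM} treated finitely many directions in the plane. The case $2+1$, introduced in \cite{KMS}, was settled by Angulo and Garc\'ia-Guti\'errez \cite{AG}. We adapt two of their definitions.

\begin{defn}
For $d_1+\dots+d_r$ convexity, a \textbf{complex} is a finite union of products $P_1\times\dots\times P_r$ of convex polytopes $P_i\subset\R^{d_i}$. It is a \textbf{$K$-complex} if each of its points outside $K$ lies in an open segment, contained in the complex, with direction in $D$.

For any $D$, a \textbf{scaffolding of order $j$} of $K$ is a finite set $\tilde K\supset K$ from which $K^D$ is obtained in $j$ steps. One step adds all the segments with direction in $D$ whose endpoints are already present.
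\end{defn}

The union $K^{cc}$ of all $K$-complexes is an inner approximation to $K^D$ (Lemma \ref{lem:inner}). The main theorem of \cite{AG} says that for $2+1$ convexity $K^D$ is itself a $K$-complex, so that $K^{cc}=K^D$, and that $K^D$ is also the limit of certain outer approximations. Our first theorem lists all the types of separate convexity for which hulls are complexes.

\begin{thm}\label{thm:main}
Let $r\geq2$ and $d_1\geq\dots\geq d_r\geq1$. For $d_1+\dots+d_r$ convexity the following are equivalent:
\begin{enumerate}
\item $d_1+d_2\leq3$;
\item the hull of every finite set $K$ is a $K$-complex;
\item every finite set has a scaffolding of finite order;
\item the hull of every finite set is semialgebraic.
\end{enumerate}
\end{thm}

Thus the theorem of \cite{AG} extends to $2+1+\dots+1$ convexity, with any number of summands, and fails for $3+1$ and $2+2$.

For $2+1$ convexity, it is remarked in \cite[\S5]{AG} that the method used there gives only an exponential bound for the size of a scaffolding. We obtain a linear bound. This is optimal up to the constant, since $\tilde K\supset K$.

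\begin{thm}\label{thm:linear}
For $2+1$ convexity, every set of $n$ points has a scaffolding of order $4$ with at most $7n$ points.
\end{thm}

Rank one convex hulls can be curved, so there the natural question is whether they are semialgebraic. A conjecture of Sturmfels, stated by Meroni and Rai\c{t}\u{a} \cite[Conjecture 1.3]{MR}, asserts that this holds for every finite set of matrices. It would also follow from the existence of scaffoldings for every cone, which is one of the conjectures raised, with reservations, in \cite[\S6.2]{AG}. Meroni and Rai\c{t}\u{a} proved semialgebraicity for triangular $2\times2$ matrices, and gave evidence against it for general cones $D$. Basu, Khorasgani, Maji and Nguyen \cite{BKMN} proved it for \emph{lamination} hulls, for a family of cones that includes the triangular one. We show that both conjectures fail already in $\R^{2\times2}$. Let
\begin{equation}\label{eq:hexagon}
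\begin{aligned}
P_0&=\mat{0}{-1}{0}{0},& P_1&=\mat2000,& P_2&=\mat2011,\\
P_3&=\mat{1}{0}{-1}{1},& P_4&=\mat1002,& P_5&=\mat0002,
\end{aligned}
\end{equation}
with indices modulo $6$.

\begin{thm}\label{thm:2x2}
For every sufficiently large odd integer $N$, the rank one convex hull of the six matrices $NP_{i+1}-P_i$ is not semialgebraic. Hence, for all $m,n\geq2$, there is a six point set in $\R^{m\times n}$ whose rank one convex hull is not semialgebraic, and which has no scaffolding of finite order.
\end{thm}

With a third column there is a much simpler example, which also settles the question for the quasiconvex hull $K^{qc}$.

\begin{thm}\label{thm:qc}
For $m\geq2$ and $n\geq3$ there is a seven point set $K\subset\R^{m\times n}$ such that $K^{qc}$ is not semialgebraic.
\end{thm}

Every counterexample contains an infinite spiral of segments. Such spirals were used to produce non-compact lamination hulls by Kol\'a\v{r} \cite{Kol} and Harris \cite{Har}; see also \cite{AH}. The work here lies in the outer approximations, which show that the hull does not fill in around the spiral.

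Section \ref{sec:tools} collects standard tools. Section \ref{sec:complex} proves the positive results. Section \ref{sec:examples} contains three examples that complete the proofs of Theorems \ref{thm:main} and \ref{thm:qc}. Section \ref{sec:2x2}, which depends only on Section \ref{sec:tools}, proves Theorem \ref{thm:2x2}. Section \ref{sec:conclusions} discusses exact computation and the remaining questions.

\section{Inner and outer approximations}\label{sec:tools}

Every $D$-convex function is continuous \cite{MP}. For compact $K$, let $g_K$ be the $D$-convex envelope of $\dist(\cdot,K)$. Then $g_K\geq\dist(\cdot,\co K)$, and the zero set of $g_K$ is exactly $K^D$ \cite{Mat}. The next three lemmas are known. We include the short proofs in the forms that we need.

\begin{lem}[{cf.\ \cite[\S2]{AG}}]\label{lem:inner}
Let $M$ be compact. Suppose that every point of $M\setminus K^D$ lies strictly between two points of $M$ whose difference is in $D$. Then $M\subset K^D$.
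\end{lem}

\begin{proof}
Among the points where $g_K|_M$ is maximal, take one of largest norm. If it were outside $K^D$, the two points in the hypothesis would also be maximizers, and one of them would have larger norm. So the maximum is $0$.
\end{proof}

\begin{lem}[{Locality, \cite[Thm.~4.7]{Kir}}]\label{lem:local}
Let $B$ be bounded and open, and let $f$ be $D$-convex. If $f\leq0$ on $(K\cap B)\cup(K^D\cap\partial B)$, then $f\leq0$ on $K^D\cap B$.
\end{lem}

\begin{proof}
Given $\eta>0$, compactness gives $C>0$ with $Cg_K>f-\eta$ on $\partial B$. The function equal to $\max\{Cg_K,f-\eta\}$ in $B$ and to $Cg_K$ elsewhere is $D$-convex and vanishes on $K$. Hence $f\leq\eta$ on $K^D\cap B$.
\end{proof}

\begin{lem}[{cf.\ \cite{Sve}}]\label{lem:subspace}
If $K$ lies in a subspace $L$ that is spanned by $D\cap L$, then $K^D$ equals the $(D\cap L)$-convex hull of $K$ in $L$.
\end{lem}

\begin{proof}
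Since $K^D\subset\co K\subset L$, it suffices to approximate a $(D\cap L)$-convex function $f$, locally uniformly, by restrictions of $D$-convex functions. By mollification we may take $f$ smooth. Let $\Pi$ be the orthogonal projection onto $L$. Given $\eta,R>0$, the function $f(\Pi x)+\eta|x|^2+k|x-\Pi x|^2$ is $D$-convex on $\{|x|\leq3R\}$ for large $k$, by compactness. For large $C$, its maximum with $C(|x|-2R)$ agrees with it on $\{|x|\leq R\}$, and extends by $C(|x|-2R)$ to a $D$-convex function on $V$.
\end{proof}

We use two facts from real algebraic geometry \cite{BCR}. A set defined from semialgebraic sets by a first order formula is semialgebraic, and the quantifiers can be eliminated effectively. A positive semialgebraic function of one variable is asymptotic at $+\infty$ to $at^q$, with $a>0$ and $q$ rational.

\section{$2+1+\dots+1$ complexes}\label{sec:complex}

In this section $V=\R^d\oplus\R\oplus\dots\oplus\R$, with $k\geq1$ summands after the first, and $K\subset V$ has $n$ points.

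\begin{notation}
Let $\pi:V\to\R^d$ be the projection. For $t\in\R^k$, the \textbf{cuts} of $K$ and $K^D$ are
\[
K_t=\{p:(p,t)\in K\},\qquad C_t=\{p:(p,t)\in K^D\}.
\]
Each $C_t$ is compact and convex. The \textbf{grid} $G\subset\R^k$ is the product of the $k$ sets of values that the last $k$ coordinates take on $K$. We prolong each of these sets by unit steps in both directions, and get an infinite grid $\hat G$. Note that $C_v=\emptyset$ for $v\in\hat G\setminus G$. The two neighbours of $v\in\hat G$ in the $l$-th direction are $v^{l-}$ and $v^{l+}$. A \textbf{cell} is a closed box of $\hat G$, of any dimension.
\end{notation}

For a family $X=(X_v)_{v\in G}$ of compact convex subsets of $\R^d$, extended by $\emptyset$ outside $G$, put
\[
\Phi_v(X)=\co\Big(K_v\cup\bigcup_{l=1}^k\big(X_{v^{l-}}\cap X_{v^{l+}}\big)\Big).
\]
For $d=2$ and $k=1$ this is the reduction step of \cite[\S5]{AG}. We analyse it by interpolating functions on the grid, as in \cite{MP}.

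\begin{lem}\label{lem:structure}
For every $d$ the following hold.
\begin{enumerate}
\item[(a)] $K^D$ is the union of the sets $C_c\times c$ over all cells $c$, where $C_c$ is the intersection of the cuts at the vertices of $c$.
\item[(b)] $C_v=\Phi_v(C)$ for all $v\in G$.
\item[(c)] If $X_v\subset\Phi_v(X)$ for all $v\in G$, then $X_v\subset C_v$ for all $v\in G$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $v=av^{l-}+(1-a)v^{l+}$, where $a\in(0,1)$ depends on $v$ and $l$. Call $f:\R^d\times\hat G\to\R$ \emph{admissible} if it is convex in the first variable and
\[
f(p,v)\leq af(p,v^{l-})+(1-a)f(p,v^{l+})\qquad\text{for all }p,v,l.
\]
Multilinear interpolation on the cells extends an admissible function to a $D$-convex function. Indeed, on each line with direction in $D$ the extension is a fixed convex combination of convex functions. The restriction $g$ of $g_K$ to $\R^d\times\hat G$ is admissible.

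(a) Adding segments shows that $C_c\times c\subset K^D$. Conversely, the interpolant of $g$ vanishes on $K$, hence at each $(p,t)\in K^D$. Since $g\geq0$, we get $g(p,v)=0$ at every vertex $v$ of the smallest cell that contains $t$.

(b) Clearly $\Phi_v(C)\subset C_v$. Let $p\notin\Phi_v(C)$, and choose an affine function $\ell$ that is positive at $p$ and negative on $\Phi_v(C)$. Each of the $k$ functions $ag(\cdot,v^{l-})+(1-a)g(\cdot,v^{l+})$ is continuous and nonnegative, is positive on $\{\ell\geq0\}$, and grows at least linearly. So all of them dominate $\eta\ell$ for some $\eta>0$. Replace $g(\cdot,v)$ by $\max\{g(\cdot,v),\eta\ell\}$, for this $v$ only. The new function is admissible, vanishes on $K$, and is positive at $(p,v)$. Thus $p\notin C_v$.

(c) An extreme point of $X_v$ need not be extreme in $\Phi_v(X)$, so we pass to $Y=\Phi(X)$. Then $X_v\subset Y_v$, and each extreme point of $Y_v$ belongs to $K_v$ or to some $X_{v^{l-}}\cap X_{v^{l+}}\subset Y_{v^{l-}}\cap Y_{v^{l+}}$. Now apply Lemma \ref{lem:inner} to $\bigcup_vY_v\times\{v\}$.
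\end{proof}

\begin{rem}
Start from $X_v=\co\pi(K)$ for all $v\in G$ and iterate $\Phi$. The iterates decrease and contain $C$. Their limit is a fixed point of $\Phi$, by Carath\'eodory's theorem, so it equals $C$ by (c). Thus the outer sequence of \cite{AG} converges to the hull for all $d$ and $k$.
\end{rem}

For the rest of the section $d=2$, and boundaries and interiors are taken in $\R^2$. The proof in \cite{AG} that the cuts are polygons is an induction on the height, which has no analogue for $k\geq2$. We use instead an induction on subsets of the grid.

\begin{lem}\label{lem:edge}
Let $v\in G$, and let $p\notin\pi(K)$ be an extreme point of $C_v$. Then there is $u\in G$ such that $p\in\partial C_u$ and $p$ is not extreme in $C_u$.
\end{lem}

\begin{proof}
Let $J=\{u\in G:p\in C_u\}$, and suppose that $p$ is either extreme or interior in $C_u$ for each $u\in J$. Let $q$ be so close to $p$ that it lies in every $C_u$ that has $p$ in its interior. If $u\in J$ and $q\notin C_u$, then $p$ is extreme in $C_u$. By Lemma \ref{lem:structure}(b), $u^{l-},u^{l+}\in J$ for some $l$. Lemma \ref{lem:inner} now gives $\{q\}\times J\subset K^D$. So $C_v$ contains every $q$ near $p$, a contradiction.
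\end{proof}

\begin{lem}\label{lem:plane}
Let $A,B\subset\R^2$ be compact and convex. If $m$ distinct extreme points of $A$ lie on $\partial B$, then $\co(A\cup B)$ has at least $m/2$ extreme points.
\end{lem}

\begin{proof}
We may assume $m\geq3$. The points $p_1,\dots,p_m$ are then the vertices of a polygon $Q\subset A\cap B$ with nonempty interior. Choose a linear functional $\xi_i$ whose maximum on $Q$ is attained only at $p_i$. Choose an extreme point $x_i$ of $\co(A\cup B)$ at which $\xi_i$ is maximal. It suffices to show that no three of the $x_i$ coincide.

Suppose $x_i=x_j=x_k=x$. The functionals that attain their maximum over $\co(A\cup B)$ at $x$ form a sector smaller than a half-plane. So we may assume that $\xi_j$ lies strictly between $\xi_i$ and $\xi_k$. One of $A,B$ contains $x$, and $p_j$ is on the boundary of both. Hence there is a functional $\zeta\neq0$ with $\zeta\leq\zeta(p_j)$ on $Q\cup\{x\}$. The normal cone of $Q$ at $p_j$ is a sector that contains $\zeta$ and $\xi_j$, but neither $\xi_i$ nor $\xi_k$. Therefore $\zeta=a\xi_i+b\xi_k$ with $a,b>0$, and
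\[
\zeta(x)\geq a\xi_i(p_i)+b\xi_k(p_k)>\zeta(p_j),
\]
a contradiction.
\end{proof}

\begin{thm}\label{thm:polygons}
Let $d=2$ and $N=|G|\leq n^k$. Each $C_v$, $v\in G$, has at most $n(2N)^N$ extreme points, and $K^D$ is a $K$-complex.
\end{thm}

\begin{proof}
For $S\subset G$, let $e(S)\leq\infty$ be the number of extreme points of $A_S=\co\bigcup_{v\in S}C_v$. Since $A_G=\co\pi(K)$, we have $e(G)\leq n$.

Let $p\notin\pi(K)$ be extreme in $A_S$. It belongs to some $C_v$ with $v\in S$, and it is extreme in every such cut that contains it. By Lemma \ref{lem:edge}, $p\in\partial C_u$ for some $u\notin S$. Lemma \ref{lem:plane}, applied to $A_S$ and $C_u$, gives
\[
e(S)\leq n+2\sum_{u\in G\setminus S}e(S\cup\{u\}).
\]
By induction on $j=|G\setminus S|$ we get $e(S)\leq n\cdot1\cdot3\cdots(2j+1)$. Taking $S=\{v\}$ proves the bound.

By Lemma \ref{lem:structure}(a), $K^D$ is a complex. Suppose that $(p,t)\in K^D$ lies in no open segment of $K^D$ with direction in $D$. Then $t\in G$ by (a), $p$ is extreme in $C_t$, and $p\in K_t$ by (b).
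\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Here $k=1$. Number the heights in $G$ in increasing order, and write $C_j,K_j$ for the cuts at the $j$-th height. By Lemma \ref{lem:structure}(b), a vertex of $C_j$ that is not in $K_j$ belongs to $C_{j-1}\cap C_{j+1}$. Let $F$ consist of $\pi(K)$ and the vertices of all the $C_j$. We claim that $|F|\leq3n$.

Let $p\notin\pi(K)$ be a vertex of $C_j$. Let $i<j<i'$ be the nearest indices at which $p$ is not a vertex. Then $p$ is a non-extreme point of both $C_i$ and $C_{i'}$. If it were interior to $C_i$, an open segment through $p$ would lie in $C_i\cap C_{i'}\subset C_j$, which is impossible. Hence $p$ is a vertex of $C_{i+1}$ in the relative interior of an edge of $C_i$. (A segment is its own only edge.)

Consider an edge of $C_i$ with exactly $b$ endpoints in $K_i$. Its other $2-b$ endpoints belong to $C_{i+1}$, so its relative interior contains at most $b$ vertices of $C_{i+1}$. The sum of $b$ over the edges of $C_i$ is at most $2|K_i|$. Summing over $i$ gives $|F\setminus\pi(K)|\leq2n$, as claimed.

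For $p\in F$, the set $K^D\cap\pi^{-1}(p)$ is a vertical segment, possibly a point. Let $\tilde K$ consist of $K$ and the endpoints of these segments, so that $|\tilde K|\leq7n$. One step produces the vertical segments, two more fill the polygons $C_j$, and a fourth fills the intermediate heights by Lemma \ref{lem:structure}(a).
\end{proof}

\section{Hulls with infinitely many pieces}\label{sec:examples}

In each example of this section, the hull defines an infinite discrete subset of $\R$. Such a set is not semialgebraic, so neither is the hull. The first and third examples use four heights, arranged as in the example of \cite[\S5]{AG} whose outer sequence does not terminate.

\begin{example}[$3+1$ convexity]\label{ex:31}
Identify $\R^3$ with the affine hull of the standard simplex $\Sigma=\co\{e_0,\dots,e_3\}\subset\R^4$. Indices of basis vectors and coordinates are taken modulo $4$. Put
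\[
\phi_n(x)=-8x_n+6x_{n+1}+3x_{n+2}-x_{n+3},\qquad
F_n=\{x\in\Sigma:\phi_n(x)\geq0,\ \phi_{n+2}(x)\geq0\}.
\]
The polytope $F_n$ depends only on the parity of $n$. Let $K$ consist of the vertices of $F_0$ at height $0$, the points $e_0,e_2$ at height $1$, the points $e_1,e_3$ at height $2$, and the vertices of $F_1$ at height $3$. Let $E_n\subset\Sigma$ be the cut of $K^D$ at height $1$ for even $n$, and at height $2$ for odd $n$. Lemma \ref{lem:structure}(b) gives
\begin{equation}\label{eq:31}
E_n=\co\big(\{e_n,e_{n+2}\}\cup(F_n\cap E_{n-1})\big).
\end{equation}
Let $q_{n,x}$ be the polynomial of degree at most $2$ with values $x_{n+1},x_{n+2},x_{n+3}$ at $-2,4,-8$. It is linear in $x$, and $\phi_n(x)=8(q_{n,x}(1)-x_n)$. Comparing values at $u=1,-2,4$ gives
\begin{equation}\label{eq:q}
q_{n,x}(u)=q_{n-1,x}(-2u)+\tfrac1{72}\,\phi_n(x)(u+2)(4-u).
\end{equation}

\emph{Outer approximation.} We claim that
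\begin{equation}\label{eq:31outer}
q_{n,x}\big((-2)^{1-m}\big)\geq0\qquad\text{for all }n,\ x\in E_n,\ m\geq0.
\end{equation}
For $m=0$ this says $x_{n+1}\geq0$. For $m\geq1$ let $u=(-2)^{1-m}\in[-\frac12,1]$, and check the three kinds of points in \eqref{eq:31}. We have $q_{n,e_n}=0$ and $q_{n,e_{n+2}}(u)=(u+2)(u+8)/72>0$. For $x\in F_n\cap E_{n-1}$, use \eqref{eq:q} and induction on $m$.

\emph{Inner approximation.} For $j,n\geq0$ put
\[
s_j=((-2)^j-1)((-2)^j-4)\geq0,\qquad v_n=\sum_{j=n}^{n+3}s_je_j,
\]
and let $\bar v_n\in\Sigma$ be the positive multiple of $v_n$ in $\Sigma$. With $\tau=(-2)^n$, we have $q_{n,v_n}(u)=(\tau u-1)(\tau u-4)$ and
\[
\phi_n(v_n)=0,\qquad\phi_{n+2}(v_n)=255\tau^2+375\tau,\qquad v_{n+1}=v_n+(255\tau^2-75\tau)e_n.
\]
Both quadratic expressions are positive, because $\tau\geq1$ or $\tau\leq-2$. Thus $\bar v_n\in F_n$ and $\bar v_{n+1}\in[\bar v_n,e_n]$. Also $\bar v_0\in[e_1,e_3]\subset E_{-1}$. By \eqref{eq:31} and induction, $\bar v_n\in E_{n-1}\cap E_n$ for all $n\geq0$.

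Consider the set of $\tau\geq1$ such that $(\tau u-1)(\tau u-4)$ is a positive multiple of $q_{0,x}(u)$ for some $x\in E_0$. It contains $16^j$ for all $j\geq0$, as we see by taking $x=\bar v_{4j}$. It contains only powers of $4$, since for any other $\tau$ there is $j\geq0$ with $1<\tau4^{-j}<4$, contrary to \eqref{eq:31outer}. So this set is infinite and discrete.
\end{example}

\begin{example}[$2+2$ convexity]\label{ex:22}
Write the points of $\R^2\oplus\R^2$ as $(s,u;t,v)$. Let $K$ consist of $k_0=(-1,1;-1,1)$ and the eight points
\[
(3,0;-1,j),\quad(1,j;3,0),\quad(-3,0;1,j),\quad(-1,j;-3,0),\qquad j\in\{0,1\}.
\]
Let $Z_0,\dots,Z_3$ be the sets of $(u,v)$ that occur in $K^D$ over the corners $(s,t)=(-1,-1)$, $(1,-1)$, $(1,1)$, $(-1,1)$. We claim that, for $0<a\leq1$, $(a,a)\in Z_0$ if and only if $a$ is a power of $4$.

\emph{Inner approximation.} The hull contains the displayed points for all $j\in[0,1]$. Taking midpoints with one of them in turn leads from $(-1,a;-1,a)$ to
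\[
(1,\tfrac a2;-1,a),\quad(1,\tfrac a2;1,\tfrac a2),\quad(-1,\tfrac a4;1,\tfrac a2),\quad(-1,\tfrac a4;-1,\tfrac a4).
\]
Starting from $k_0$, we get $(4^{-n},4^{-n})\in Z_0$ for all $n\geq0$.

\emph{Outer approximation.} The eight points project to a standard $T_4$ configuration in the $(s,t)$ plane. Its separately convex hull is the square $[-1,1]^2$ with four arms that prolong the sides (see, e.g., \cite[\S2]{MR}). Separately convex functions of $(s,t)$ are $D$-convex, so $K^D$ projects into this set. In particular $t\geq-1$ on $K^D\cap\{s>-1\}$.

Let $\Omega(a,b)=\{u>a,\ v<b\}$, and suppose that $Z_0$ misses $\Omega(a,b)$, where $b\leq4$. The function
\[
f=\big(u-a(3-s)/4\big)_+\,(b-v)_+
\]
is $D$-convex. It vanishes at $(3,0;-1,j)$, and on the part of $K^D$ over $(-1,-1)$. Apply Lemma \ref{lem:local} to $f-M(t+1)$, minus a suitable constant, in the intersection of $\{s>-1+\eta\}$ with a large ball. Letting $M\to\infty$, we find that the values of $f$ on $K^D$ over $(1,-1)$ are at most its maximum on $K^D$ over $(-1+\eta,-1)$. By compactness, this maximum tends to $0$ with $\eta$. So $Z_1$ misses $\Omega(a/2,b)$.

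The map $(s,u;t,v)\mapsto(-t,v;s,u)$ preserves $D$ and the eight points, so the argument can be repeated on the other three sides. It shows that $Z_2$ misses $\Omega(a/2,b/2)$, $Z_3$ misses $\Omega(a/4,b/2)$, and $Z_0$ misses $\Omega(a/4,b/4)$. The point $k_0$ enters only on the last side, where the test function takes the value $(1-a/4)_+(b/4-1)_+=0$ at it.

Since $u\leq1$ on $K^D$, the set $Z_0$ misses $\Omega(1,4)$. Hence it misses every $\Omega(4^{-n-1},4^{-n})$, and the claim follows.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If (1) holds, then $d_1\leq2$ and all other $d_i$ equal $1$. So (2) is Theorem \ref{thm:polygons}, combined with Lemma \ref{lem:subspace} if $d_1=1$. If (2) holds, then $K$ together with the vertices of the products that form $K^D$ is a scaffolding of order $d_1+\dots+d_r$. Quantifier elimination shows that (3) implies (4). If (1) fails, then $d_1\geq3$ or $d_2\geq2$. So (4) fails by Example \ref{ex:31} or \ref{ex:22} and Lemma \ref{lem:subspace}.
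\end{proof}

\begin{example}[$2\times3$ matrices]\label{ex:23}
Write $(s,u,w,z)$ for $\left(\begin{smallmatrix}s&u&w\\0&0&z\end{smallmatrix}\right)$. This matrix has rank at most one exactly when $z=0$ or $s=u=0$. Let $K$ consist of the seven points
\[
(-1,j,0,0),\quad(3,0,0,1),\quad(-1,1,1,1),\quad(-3,0,0,2),\quad(1,j,0,3),\qquad j\in\{0,1\}.
\]
We claim that, for $0<u\leq1$, $(-1,u,u^2,1)\in K^{rc}$ if and only if $u$ is a power of $4$.

\emph{Inner approximation.} Start from $(-1,u,w,1)$ and take midpoints successively with $(3,0,0,1)$, $(1,\frac u2,0,3)$, $(-3,0,0,2)$ and $(-1,\frac u4,0,0)$. Each step has a rank one direction, and the result is $(-1,\frac u4,\frac w{16},1)$. Iterating from $u=w=1$ gives the powers of $4$.

\emph{Outer approximation.} Put $l_m(s,u)=5\cdot2^{-m}u-4^{-m}(3-(-1)^ms)$ for $m\geq-1$, and
\begin{align*}
f_0&=6|1+s|,& f_1&=\sup\{0,l_0,l_2,l_4,\dots\},\\
f_3&=8|1-s|+20(u-1)_+,& f_2&=\sup\{0,l_{-1},l_1,l_3,\dots\}.
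\end{align*}
For $j\geq1$ set $f_{-j}=(1+j)f_0$ and $f_{3+j}=(1+j)f_3$. We have
\[
2l_m-l_{m-1}=6\cdot4^{-m}(1+(-1)^ms)\quad(m\geq0),\qquad2l_{-1}\leq f_3.
\]
It follows that $2f_z\leq f_{z-1}+f_{z+1}$ for every integer $z$. Let $f(s,u,z)$ be the piecewise linear interpolant in $z$. Then $f-w$ is rank one convex on our subspace. For even $m$,
\[
l_m(-1,u)=u^2-(u-2^{-m})(u-2^{2-m}).
\]
This gives $f_1(-1,1)\leq1$, and $f$ vanishes at the other six points of $K$. By Lemma \ref{lem:subspace}, $f\leq w$ on $K^{rc}$. The same formula gives $f_1(-1,u)>u^2$ if $u\in(0,1]$ is not a power of $4$. This proves the claim.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:qc}]
Take $K$ from Example \ref{ex:23}. The set $K^{qc}$ consists of the barycentres of the homogeneous gradient Young measures supported on $K$ \cite{Mul}. Harris, Kirchheim and Lin \cite{HKL} proved that every homogeneous gradient Young measure supported on the $2\times n$ matrices whose second row vanishes outside its last entry is a laminate. Hence $K^{qc}=K^{rc}$, which is not semialgebraic. For larger matrices, pad $K$ with zeros. A quasiconvex function of a fixed submatrix is quasiconvex, so the quasiconvex hull does not grow, and it still contains $K^{rc}$.
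\end{proof}

\section{A $T_6$ configuration of $2\times2$ matrices}\label{sec:2x2}

The sides $L_i=[P_i,P_{i+1}]$ of the hexagon \eqref{eq:hexagon} have rank one directions. For $0<\eps<\frac12$ we prolong each side by a short arm, and set
\[
A_i=\frac{P_{i+1}-\eps P_i}{1-\eps},\qquad K=\{A_0,\dots,A_5\},\qquad E=K^{rc}.
\]
Since $P_{i+1}=\eps P_i+(1-\eps)A_i$, Lemma \ref{lem:inner} shows that $E$ contains the hexagon.

We do not compute $E$. We show that it contains a spiral that approaches the hexagon at the rates $2\eps^6$ and $\eps^6/2$ per turn, in two transversal coordinates. We also show that the boundary of $E$ obeys the resulting power law. The exponent of that law is irrational.

\subsection{Polyaffine coordinates}

A \textbf{polyaffine} function is an affine function of $(X,\det X)\in\R^5$. It is affine on rank one lines. The six points $(P_j,\det P_j)$ are affinely independent. We therefore identify a polyaffine function with the vector of its values at $P_0,\dots,P_5$. Let $\lambda_j$ be the function with $\lambda_j(P_j)=1$ that vanishes at the other vertices. Then $\sum\lambda_j=1$ and $X=\sum\lambda_j(X)P_j$.

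Let $\Delta_i(X)=\det(X-P_i)$ and $\Delta_{ij}=\Delta_i(P_j)=\Delta_{ji}$. (The matrix $(\Delta_{ij})$ is the basic tool in Sz\'ekelyhidi's study of $T_N$ configurations \cite{Sze}.) The following table lists $\Delta_i$, and defines polyaffine functions $H_i,Z_i$ and numbers $\alpha_i,\beta_i,\gamma_i$.
{\small
\[
\begin{array}{c|c|c|c|rrr}
i&\Delta_i&H_i&Z_i&\alpha_i&\beta_i&\gamma_i\\\hline
0&(0,0,1,2,2,0)&(0,0,2,1,2,0)&(0,0,0,2,0,0)&-2&-4&2\\
1&(0,0,0,-1,-2,-4)&(0,0,0,1,6,16)&(0,0,0,0,-4,-8)&1&3&-4\\
2&(1,0,0,0,-1,-2)&(3,0,0,0,1,6)&(-4,0,0,0,0,0)&1&3&0\\
3&(2,-1,0,0,0,-1)&(10,-3,0,0,0,1)&(-4,0,0,0,0,0)&1&3&2\\
4&(2,-2,-1,0,0,0)&(18,-10,-3,0,0,0)&(0,-4,-2,0,0,0)&-9&-2&-1\\
5&(0,-4,-2,-1,0,0)&(0,16,10,2,0,0)&(0,0,0,1,0,0)&4&2&0
\end{array}
\]}%
The objects $P_i,A_i,\lambda_i,\Delta_i$ have period $6$. The others are extended to all integers $i$ by
\[
(H_{i+6},\alpha_{i+6},\beta_{i+6})=2(H_i,\alpha_i,\beta_i),\qquad(Z_{i+6},\gamma_{i+6})=\tfrac12(Z_i,\gamma_i).
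\]
We read off three facts from the table. First, $\Delta_i,H_i,Z_i$ form a basis of the polyaffine functions that vanish at $P_{i-1},P_i,P_{i+1}$. In particular they vanish on $L_{i-1}\cup L_i$ and at $A_{i-1},A_i$. Second,
\begin{equation}\label{eq:transition}
H_{i+1}-H_i=\alpha_i\Delta_i+\beta_i\Delta_{i+1},\qquad Z_{i+1}-Z_i=\gamma_i\Delta_{i+1}.
\end{equation}
Third, $\beta_i/\alpha_i>0$ and $\prod_{i=0}^5\beta_i/\alpha_i=6$.

The point $Q_i=(\alpha_iP_i+\beta_iP_{i+1})/(\alpha_i+\beta_i)$ lies in the relative interior of $L_i$. Put $\kappa_i=\lambda_i(Q_i)>0$. Since the determinant is affine on rank one lines,
\begin{equation}\label{eq:Q}
\alpha_i\Delta_i(X)+\beta_i\Delta_{i+1}(X)=(\alpha_i+\beta_i)\det(X-Q_i).
\end{equation}

\begin{lem}\label{lem:null}
For $X$ near $Q_i$, we have $|\det(X-Q_i)|\leq C|X-Q_i|\,(|H_i(X)|+|\Delta_i(X)|)$.
\end{lem}

\begin{proof}
Let $\langle X,Y\rangle=\det(X+Y)-\det X-\det Y$, a nondegenerate bilinear form. The gradient of $f(X)=a\det X+\langle M,X\rangle+b$ with respect to this form is $f'(X)=aX+M$. The number $\disc f=\det f'(X)-af(X)=\det M-ab$ does not depend on $X$. By \eqref{eq:transition} and \eqref{eq:Q}, $H_i$ and $H_{i+1}$ vanish at $Q_i$ and have the same gradient there. So $\disc H_i$ does not depend on $i$. As $\disc H_6=4\disc H_0$, it is zero.

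Let $M_1=H_i'(Q_i)$ and $M_2=\Delta_i'(Q_i)=Q_i-P_i$. Then $\det M_1=\det M_2=0$. Also $\langle M_1,M_2\rangle=0$, because $H_i$ vanishes on $L_i$. If $M_1,M_2$ were dependent, a nontrivial combination of $H_i$ and $\Delta_i$ would equal $\det(\cdot-Q_i)$. This is impossible, since the latter does not vanish at $P_{i-1}$. So $M_1,M_2$ span a plane on which $\det$ vanishes, and which is its own orthogonal complement. Hence
\[
|\det Y|\leq C|Y|\big(|\langle M_1,Y\rangle|+|\langle M_2,Y\rangle|\big)\qquad\text{for all }Y.
\]
For $Y=X-Q_i$, the two pairings differ from $H_i(X)$ and $\Delta_i(X)$ by constant multiples of $\det Y$. For small $Y$ these terms can be absorbed on the left.
\end{proof}

Let $\mathcal P=\{X:\lambda_j(X)\geq0\text{ for all }j\}$, the polyconvex hull of the hexagon. Put
\[
R_i=[Q_{i-1},P_i]\cup L_i,\qquad J_i=\{i+2,i+3,i+4\},\qquad\mu_i=\sum_{j\in J_i}\lambda_j.
\]
Expanding $\det(X-X)=0$ in each argument gives $\sum_{j,k}\Delta_{jk}\lambda_j\lambda_k=0$. We rewrite this identity as
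\begin{equation}\label{eq:quadric}
\Delta_{i-1,i+1}\lambda_{i-1}\lambda_{i+1}+\sum_{j\in J_i}\lambda_j\Delta_j=\frac12\sum_{j,k\in J_i}\Delta_{jk}\lambda_j\lambda_k.
\end{equation}
In particular, if $\lambda_j(X)=0$ for all $j\in J_i$, then $\lambda_{i-1}(X)\lambda_{i+1}(X)=0$. So the zeros of $\mu_i$ in $\mathcal P$ are exactly the points of $L_{i-1}\cup L_i$.

\begin{lem}\label{lem:positive}
There is $c>0$ such that $H_i\geq c\mu_i$ on a neighbourhood of $R_i$ in $\mathcal P$.
\end{lem}

\begin{proof}
For $i=0,1,2,5$ this is clear from the table. Let $i\in\{3,4\}$, so that $\Delta_{i-1,i+1}=-1$, and suppose that the lemma fails. Then there is a sequence in $\mathcal P$, converging to some $X\in R_i$, along which $\mu_i>0$ and $(\lambda_j/\mu_i)_{j\in J_i}$ converges to a probability vector $y$ with $\sum y_jH_i(P_j)\leq0$. Dividing \eqref{eq:quadric} by $\mu_i$ gives $\sum y_j\Delta_j(X)\geq0$ in the limit. The function $\sum y_j\Delta_j$ is affine on both segments of $R_i$. It therefore suffices to show that it is negative at $Q_{i-1}$, $P_i$ and $P_{i+1}$.

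For $i=3$ we have $10y_0-3y_1+y_5\leq0$, so $y_1>0$ and $y_0\leq\frac3{10}y_1$. The three values are
\[
\tfrac14(7y_0-3y_1-5y_5),\qquad2y_0-y_1-y_5,\qquad2y_0-2y_1.
\]
For $i=4$ we have $18y_0-10y_1-3y_2\leq0$, so $y_1+y_2>0$ and $y_0\leq\frac59y_1+\frac16y_2$. The three values are
\[
\tfrac14(8y_0-7y_1-3y_2),\qquad2y_0-2y_1-y_2,\qquad-4y_1-2y_2.
\]
All six are negative.
\end{proof}

\subsection{The outer approximation}\label{sub:outer}

We choose parameters $\rho,\theta_i,\delta,\eps$, in this order. Each condition is invariant under $i\mapsto i+6$, so there are only finitely many to meet.

\smallskip
\textbf{Choice of $\rho$.} Define the bounded open semialgebraic sets
\[
B_i=\{X:\ \dist(X,R_i)<\rho,\ \ \lambda_{i-1}(X)<\kappa_{i-1}\}.
\]
Take $\rho$ so small that Lemma \ref{lem:positive} holds on $\mathcal P\cap\overline{B_i}$, and that $P_i,P_{i+1}$ are the only vertices in $\overline{B_i}$. The set $\partial B_i$ meets $L_{i-1}\cup L_i$ only at $Q_{i-1}$. So $\mu_i>0$ at all other points of $\mathcal P\cap\partial B_i$.

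\smallskip
\textbf{Choice of $\theta_i$.} Let $\theta_0>0$ and $\theta_{i+1}=3^{-1/6}\theta_i\beta_i/\alpha_i$, so that $\theta_{i+6}=2\theta_i$. Put
\[
W_i=H_i-\theta_i|\Delta_i|.
\]
Then $-W_i$ is rank one convex and $W_{i+6}=2W_i$. On $\mathcal P$ we have $|\Delta_i|\leq4\mu_i$. We fix $\theta_0$ so small that
\begin{equation}\label{eq:Wpos}
W_i>0\quad\text{on }(\mathcal P\cap\partial B_i)\setminus\{Q_{i-1}\}.
\end{equation}

\smallskip
\textbf{Choice of $\delta$.} By \eqref{eq:transition} and \eqref{eq:Q},
\[
W_{i+1}\geq W_i+(1-3^{-1/6})\theta_i|\Delta_i|-C|\det(X-Q_i)|.
\]
By Lemma \ref{lem:null}, the last term is at most $C|X-Q_i|(|W_i|+|\Delta_i|)$ in size. So, near $Q_i$,
\begin{equation}\label{eq:Wstep}
W_{i+1}\geq W_i-|W_i|.
\end{equation}
At points near $Q_i$ where $W_i\geq0$, we have $|\Delta_i|\leq H_i/\theta_i$. There the same formulas give
\begin{equation}\label{eq:HZstep}
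|H_{i+1}-H_i|\leq C|X-Q_i|\,H_i\leq\tfrac12H_i,\qquad|Z_{i+1}-Z_i|\leq CH_i.
\end{equation}
Let $U_i$ be the closed ball with centre $Q_i$ and radius $\delta<\rho$. Take $\delta$ so small that these two statements hold on $U_i$, that $U_i\subset B_i$, and that $\lambda_{i+1}>0$ and $\lambda_{i-1}\leq\kappa_{i-1}/4$ on $U_i$.

\smallskip
\textbf{Choice of $\eps$.} On $K$, and hence on $E$, we have $\lambda_j\geq-2\eps$ for all $j$. The compact sets defined by these inequalities decrease to $\mathcal P$ as $\eps\to0$. Put
\[
S_i=E\cap\partial B_{i+1}\cap U_i,\qquad T_i=(E\cap\partial B_i)\setminus S_{i-1}.
\]
Thus $S_i$ is a cross section of $E$ through $Q_i$, on which $\lambda_i=\kappa_i$. By \eqref{eq:Wpos} and compactness, for all small $\eps$ the function $W_i$, and hence $H_i$, has a positive lower bound on $T_i$. We also take $\eps$ so small that $K\cap B_i=\{A_{i-1},A_i\}$ and $2\eps\leq\kappa_i/4$.

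\begin{lem}\label{lem:compare}
Let $f$ be rank one convex and $M\geq0$. If $f\leq M$ on $S_{i-1}$ and $f\leq0$ on $T_i\cup\{A_{i-1},A_i\}$, then $f\leq M/2$ on $S_i$.
\end{lem}

\begin{proof}
The polyaffine function $h=(\lambda_{i-1}+2\eps)/\kappa_{i-1}$ is nonnegative on $E$, at least $1$ on $S_{i-1}$, and at most $\frac12$ on $S_i$. Apply Lemma \ref{lem:local} to $f-Mh$ in $B_i$.
\end{proof}

We measure the contact of $S_i$ with $\{H_i=0\}$ by
\[
\varphi_i(t)=\max_{S_i}\big(|Z_i|-tH_i\big),\qquad t>0.
\]
Since $Q_i\in S_i$, we have $\varphi_i\geq0$. By definition, $\varphi_{i+6}(t)=\frac12\varphi_i(4t)$.

\begin{lem}\label{lem:contact}
On $S_i$ we have $W_i\geq0$, and $H_i$ vanishes only at $Q_i$.
\end{lem}

\begin{proof}
Let $m_i=\max_{S_i}(-W_i)\geq0$. By \eqref{eq:Wstep}, $-W_i\leq2m_{i-1}$ on $S_{i-1}$. Lemma \ref{lem:compare} gives $m_i\leq m_{i-1}$. Since $m_{i+6}=2m_i$, every $m_i$ is zero. In particular \eqref{eq:HZstep} holds on $S_i$.

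As $H_i\geq0$ on $S_i$, the function $\varphi_i$ is nonincreasing. Its limit $z_i$ at infinity is the maximum of $|Z_i|$ on $S_i\cap\{H_i=0\}$. For large $t$, the rank one convex function $|Z_i|-tH_i$ is negative on $T_i$, and by \eqref{eq:HZstep} it is at most $\varphi_{i-1}(t/3)$ on $S_{i-1}$. It vanishes at $A_{i-1},A_i$. Lemma \ref{lem:compare} gives $z_i\leq z_{i-1}/2$. Since $z_{i+6}=z_i/2$, every $z_i$ is zero.

At a zero of $H_i$ in $S_i$ we therefore have $\Delta_i=Z_i=0$, and so $\lambda_j=0$ for $j\in J_i$. Since $\lambda_{i+1}>0$, \eqref{eq:quadric} gives $\lambda_{i-1}=0$. Finally $\lambda_i=\kappa_i$, so the point is $Q_i$.
\end{proof}

\begin{lem}\label{lem:upper}
$\displaystyle\limsup_{t\to\infty}\frac{\log\varphi_0(t)}{\log t}\leq\frac{\log(2\eps^6)}{\log4}$.
\end{lem}

\begin{proof}
We replace the function $h$ of Lemma \ref{lem:compare} by
\[
\psi_i=\eps^{i-1}\lambda_{i-1}+\eps^i\lambda_i+\eps^{i+1}\lambda_{i+1},
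\]
which vanishes at $A_{i-1}$ and $A_i$. The numbers $c_i=\psi_i(Q_i)=\psi_{i+1}(Q_i)$ are positive, and $c_{i+6}=\eps^6c_i$. Fix $\eta\in(0,1)$ and put
\[
M(t)=\frac{\varphi_{i-1}(\eta t)}{\eta\,c_{i-1}},\qquad f_t=|Z_i|-tH_i-M(t)\psi_i.
\]
The function $f_t$ is rank one convex and vanishes on $K\cap B_i$, and $M(t)$ is bounded.

We check that $f_t\leq0$ on $E\cap\partial B_i$ for large $t$. On a neighbourhood of $Q_{i-1}$ in $S_{i-1}$, independent of $t$, we have $\psi_i\geq\eta c_{i-1}$ and, by \eqref{eq:HZstep}, $H_i\geq\sqrt\eta\,H_{i-1}$. There, for large $t$,
\[
|Z_i|-tH_i\leq|Z_{i-1}|-(\sqrt\eta\,t-C)H_{i-1}\leq\varphi_{i-1}(\eta t)\leq M(t)\psi_i.
\]
On the rest of $E\cap\partial B_i$, the function $H_i$ has a positive lower bound. This follows from the choice of $\eps$, Lemma \ref{lem:contact} and \eqref{eq:HZstep}. So $f_t\leq0$ there as well, for large $t$.

By Lemma \ref{lem:local}, $f_t\leq0$ on $S_i$. A point where the maximum $\varphi_i(t)$ is attained satisfies $H_i\leq C/t$. By Lemma \ref{lem:contact}, such points tend to $Q_i$ as $t\to\infty$, so eventually $\psi_i\leq c_i/\eta$ at them. Hence, for large $t$,
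\[
\frac{\varphi_i(t)}{c_i}\leq\eta^{-2}\,\frac{\varphi_{i-1}(\eta t)}{c_{i-1}}.
\]
Combining these inequalities for $i=1,\dots,6$ gives $\varphi_0(4t)\leq2\eps^6\eta^{-12}\varphi_0(\eta^6t)$ for large $t$. By iteration and monotonicity, the upper limit in the statement is at most $\log(2\eps^6\eta^{-12})/\log(4\eta^{-6})$. Now let $\eta\to1$.
\end{proof}

\subsection{The inner approximation}

\begin{lem}\label{lem:lower}
If $\eps$ is small enough, there are $b,c>0$ such that $\varphi_0(b\,4^n)\geq c\,(2\eps^6)^n$ for all large $n$.
\end{lem}

\begin{proof}
Let $F_i=\Delta_{i+1}-\eps\Delta_i=(1-\eps)\det(\cdot-A_i)$. Then
\[
F_{i+1}(P_i)=\Delta_{i,i+2}\neq0,\qquad F_{i+1}(A_i)=-\frac{\eps}{1-\eps}\Delta_{i,i+2}.
\]
We construct points $Y_i\in E$, for $i\geq2$, with $F_i(Y_i)=0$. Then $[Y_i,A_i]$ is a rank one segment in $E$. The first point is
\[
Y_2=\frac{P_0+(2-\eps)P_1}{3-\eps}\in L_0.
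\]
Given $Y_i$, let $Y_{i+1}$ be the zero of $F_{i+1}$ on the line through $Y_i$ and $A_i$:
\[
Y_{i+1}=\tau_iY_i+(1-\tau_i)A_i,\qquad
\tau_i=\frac{\eps\Delta_{i,i+2}}{\eps\Delta_{i,i+2}+(1-\eps)F_{i+1}(Y_i)}.
\]
The estimates below show that $0<\tau_i<1$, so that $Y_{i+1}\in E$. Until the last paragraph, constants are independent of $i$ and $\eps$.

Put $d_i=|Y_i-P_i|$. Since $\Delta_{24}=-1$ and $F_3(Y_2)=-\frac23+O(\eps)$, we have $\tau_2=\frac32\eps+O(\eps^2)$. Therefore
\[
d_3=O(\eps),\qquad H_3(Y_3)=O(\eps),\qquad Z_3(Y_3)=\tau_2Z_3(Y_2)=-2\eps+O(\eps^2).
\]
Whenever $d_i$ is small, $\tau_i=\eps(1+O(d_i))$. The identity
\[
Y_{i+1}-P_{i+1}=\tau_i(Y_i-P_i)+(\tau_i-\eps)(P_i-A_i)
\]
then gives $d_{i+1}\leq C\eps d_i$. So for small $\eps$ the construction never stops, and $d_i\leq(C\eps)^{i-2}$ for $i\geq3$. Moreover, the product $\omega_i=\tau_3\cdots\tau_{i-1}$, with $\omega_3=1$, lies between $\frac12\eps^{i-3}$ and $2\eps^{i-3}$.

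We have $\Delta_i(Y_i)=O(d_i^2)$ and $\Delta_{i+1}(Y_i)=\eps\Delta_i(Y_i)$. Since $Z_{i+1}(A_i)=0$, \eqref{eq:transition} gives
\[
Z_{i+1}(Y_{i+1})=\tau_iZ_{i+1}(Y_i)=\tau_i\big(Z_i(Y_i)+O(2^id_i^2)\big),
\]
and the same holds with $H$ in place of $Z$. As $\sum_{i\geq3}2^id_i^2/\omega_i=O(\eps^2)$, we conclude that
\[
Z_i(Y_i)=\omega_i\big(-2\eps+O(\eps^2)\big),\qquad H_i(Y_i)=\omega_i\,O(\eps)\qquad(i\geq3).
\]

Now fix a small $\eps$ and take $i=6n$. Since $Z_0=2^nZ_{6n}$ and $H_0=2^{-n}H_{6n}$, there are $c',C'>0$ with
\[
|Z_0(Y_{6n})|\geq c'(2\eps^6)^n,\qquad|H_0(Y_{6n})|\leq C'(\eps^6/2)^n.
\]
The segments $[Y_{6n},A_0]$ converge to $[P_0,A_0]$, and $\lambda_0$ is affine on them. So for large $n$ they enter $B_1$ through a point $X_n\in S_0$, where $\lambda_0=\kappa_0$, and $X_n\to Q_0$. Both $Z_0$ and $H_0$ vanish at $A_0$. Their values at $X_n$ are thus their values at $Y_{6n}$ times a common factor with a positive limit. The lemma follows, with $b=c'/(2C')$.
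\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2x2}]
Take $\eps=1/N$, with $N$ large and odd. The matrices in the theorem are $(N-1)A_i$, so it suffices to consider $E$. Suppose that $E$ is semialgebraic. Then so are $S_0$ and $\varphi_0$. The function $\varphi_0$ is nonincreasing, so it is positive by Lemma \ref{lem:lower}. Hence $\varphi_0(t)\sim at^q$, with $a>0$ and $q$ rational. Lemmas \ref{lem:upper} and \ref{lem:lower} give
\[
q=\frac{\log(2\eps^6)}{\log4}=\frac12-3\log_2N,
\]
which is irrational. This is a contradiction.

The example embeds in $\R^{m\times n}$ by Lemma \ref{lem:subspace}. A scaffolding of finite order would make the hull semialgebraic, so there is none.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

\subsection{On exact computation}
The outer sequence need not terminate, even for $2+1$ convexity \cite{AG}. Nevertheless, the $2+1+\dots+1$ convex hull of a finite set with algebraic coordinates can be computed exactly in finite time. By Lemma \ref{lem:structure} and Theorem \ref{thm:polygons}, its cuts form the largest family $X$ of convex polygons, possibly empty or degenerate, that have at most $n(2N)^N$ vertices each and satisfy $X_v\subset\Phi_v(X)$. This is a first order description, to which quantifier elimination applies. We make no claim that this procedure is efficient.

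\subsection{Remaining questions}
Theorem \ref{thm:2x2} disproves the fourth conjecture of \cite[\S6.2]{AG}. It also shows that the second and third cannot both hold, since together they imply that hulls of finite sets are semialgebraic.

We do not know whether six points are needed, or whether there is an example among symmetric $2\times2$ matrices. Section \ref{sec:2x2} relies on the locality of rank one convexity, so it says nothing about quasiconvex hulls. Theorem \ref{thm:qc} leaves that question open for matrices with two columns.

\end{document}
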